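# A short proof of the central limit theorem for local time approximations of oscillating and skew Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzonetto proved a stable functional central limit theorem, with rate $n^{1/4}$, for high-frequency approximations of the local time of oscillating and skew Brownian motion. We give a short proof of the full theorem, including the explicit variance, and weaken its moment assumption from $\gamma>3$ to $\gamma\ge1$. The key observation is that the Poisson equation of the sampled chain has a bounded solution, although the chain is null recurrent. One algebraic identity, used twice, then gives both the rate and the limiting variance.

## 1. Introduction

### The theorem

Let $W$ be a Brownian motion on $(\Omega,\mathcal F,\mathbb P)$, let $\beta\in[-1,1]$, and let $\sigma=\sigma_-\mathbf 1_{(-\infty,0)}+\sigma_+\mathbf 1_{[0,\infty)}$ with $\sigma_\pm\in(0,\infty)$. Oscillating-skew Brownian motion is the unique strong solution of
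$$X_t=X_0+\int_0^t\sigma(X_s)\,dW_s+\beta L_t,$$
where $X_0$ is deterministic and $L$ is the symmetric local time of $X$ at $0$. Any other threshold reduces to $0$ by translation.

Write $\mathbb E_x$ for expectation when $X_0=x$, and $P_t$ for the transition semigroup. Put
$$\mu(dx)=\frac{1+\beta\operatorname{sgn}x}{\sigma(x)^2}\,dx,\qquad \mathbb E_\mu=\int\mu(dx)\,\mathbb E_x,\qquad \hat x=\frac{x}{\sigma(x)},\qquad \kappa=\frac{2\sigma_-\sigma_+}{(1+\beta)\sigma_-+(1-\beta)\sigma_+}.$$
Let $\varphi_t$ be the $N(0,t)$ density, $\Phi$ the standard normal distribution function, and $\ell(y)=2\varphi_1(y)-2|y|\Phi(-|y|)$.

The class $\mathcal I_\gamma$ consists of the Borel functions $f:\mathbb R^2\to\mathbb R$ with $|f(x,y)|\le \bar f(x)e^{a|y-x|}$ for some $a\ge0$ and some bounded Borel $\bar f$ such that $\int|x|^\gamma\bar f(x)\,dx<\infty$. These classes decrease as $\gamma$ increases.

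**Theorem 1.** *Let $f\in\mathcal I_1$, and set*
$$c=\mathbb E_\mu f(X_0,X_1),\qquad G(x)=\mathbb E_x[f(X_0,X_1)-cL_1],\qquad u=\sum_{j\ge0}P_jG .$$
*The series converges absolutely and $u$ is bounded. As $n\to\infty$,*
$$n^{1/4}\Bigg(\frac1{\sqrt n}\sum_{k=1}^{\lfloor nt\rfloor}f\big(\sqrt nX_{(k-1)/n},\sqrt nX_{k/n}\big)-cL_t\Bigg)_{t\ge0}\longrightarrow\ \big(\sqrt K\,B_{L_t}\big)_{t\ge0}\tag{1}$$
*stably in law in the Skorokhod space $D[0,\infty)$. Here $B$ is a Brownian motion independent of $\mathcal F$, defined on an extension of the probability space, and $K\in[0,\infty)$ is given by*
$$\begin{aligned}K={}&\mathbb E_\mu\big[f(X_0,X_1)^2+2f(X_0,X_1)u(X_1)\big]+\frac{8\kappa c^2}{3\sqrt{2\pi}}-2\kappa c\int\ell(\hat y)u(y)\,\mu(dy)\\&-2\kappa^2c\iint\Phi(-|\hat x|-|\hat y|)f(x,y)\,\mu(dx)\mu(dy).\end{aligned}\tag{2}$$

### Previous results

Theorems of this type are due to Borodin [2] for Brownian motion and to Jacod [6] for diffusions with regular coefficients. Lejay, Mordecki and Torres [9] proved the law of large numbers for skew Brownian motion.

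Mazzonetto [10, Theorem 1] proved (1) for $f\in\mathcal I_\gamma$ with $\gamma>3$. Section 5 checks that her constant is (2). Related work treats particular statistics [12], or consistency without rates at sticky thresholds [1]. I know of no other proof of the general theorem.

The proof in [10, Appendices A–C] follows [6]. It bounds the partial sums of the series $u$ by $C\log n$ and truncates the series at two levels, $n^{1/4}$ and $n^{3/4}$. It then needs five semigroup estimates, laws of large numbers for test functions that depend on $n$, a separate argument for the truncation error, and term-by-term weighted estimates of the conditional variance and covariance.

### What is new

The present proof replaces that machinery by three observations.

1. The untruncated series $u$ is **bounded** (Lemma 3). So the centred, unnormalised sum is a martingale plus a bounded term, and no test function depends on $n$.
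2. The identity (8) gives the rate $n^{1/4}$ in $L^2$ for every centred functional. It also expresses the quadratic variation through another functional of the same kind. Applying the $L^2$ bound to that functional identifies the limiting variance.
3. Asymptotic independence from $W$ needs no further estimate, because $L$ increases only on a Lebesgue-null set.

The argument also gives more: $\gamma\ge1$ in place of $\gamma>3$, and functionals of the whole path between two observations (Theorem 2). The reflected cases $|\beta|=1$ need no separate treatment.

The use of the Poisson equation to produce a martingale goes back to Gordin and Lifšic [3]. For Brownian additive functionals it goes back to Papanicolaou, Stroock and Varadhan; see [11, Chapter XIII, §2]. It appears in truncated form in [6, 10]. Lemma 3 is an analogue of the classical fact that the potential kernel of a centred, finite-variance random walk on $\mathbb Z$ has bounded increments [13, Chapter VII].

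## 2. Standard tools

### Reduction to $\sigma\equiv1$

If $\psi$ is continuous and linear on each half-line, the Itô–Tanaka formula gives
$$\psi(X_t)=\psi(X_0)+\int_0^t(\psi'\sigma)(X_s)\,dW_s+\tfrac12\big[(1+\beta)\psi'(0+)-(1-\beta)\psi'(0-)\big]L_t.\tag{3}$$
Take $\psi(x)=\hat x$ and then $\psi(x)=|\hat x|$. This shows that $\hat X$ has local time $\hat L=L/\kappa$ and solves $\hat X=\hat X_0+W+b\hat L$, where $1\pm b=\kappa(1\pm\beta)/\sigma_\pm$.

The measure $\hat\mu$ associated with $\hat X$ is $\kappa$ times the image of $\mu$ under $x\mapsto\hat x$. This map is bi-Lipschitz, so $\hat f(\hat x,\hat y)=f(x,y)$ defines an element of $\mathcal I_1$. The quantities attached to $(\hat X,\hat f)$ are $\hat c=\kappa c$, $\hat u(\hat x)=u(x)$ and $\hat K=\kappa K$. Thus $\hat c\hat L=cL$ and $\hat K\hat L=KL$, and it suffices to prove Theorem 1 for $\hat X$.

**Until the end of Section 4 we assume $\sigma\equiv1$.** Then $\kappa=1$ and $X$ is skew Brownian motion.

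### Skew Brownian motion

Let $(\mathcal F_t)$ be the augmented filtration of $W$, and let $Z$ be standard normal. We use three classical facts [4, 8, 14].

**(S1)** $X$ is an $(\mathcal F_t)$-Markov process. The pair $(\sqrt nX_{t/n},\sqrt nL_{t/n})_{t\ge0}$ has the law of $(X,L)$ started from $\sqrt nX_0$.

**(S2)** The transition density is
$$p_t(x,y)=\varphi_t(x-y)+\beta\operatorname{sgn}(y)\,\varphi_t(|x|+|y|).$$
In particular, $p_t(x,y)\le2\varphi_t(x-y)\le t^{-1/2}$.

**(S3)** $|X|-L$ is a Brownian motion. By Skorokhod's lemma and the reflection principle, $L_t$ has the law of $(\sqrt t|Z|-|x|)^+$ when $X_0=x$. Integrating in $x$ gives
$$\mathbb E_\mu L_1=\mathbb EZ^2=1,\qquad \mathbb E_\mu L_1^2=\tfrac23\mathbb E|Z|^3=\frac8{3\sqrt{2\pi}}.\tag{4}$$

### The martingale central limit theorem

The only limit theorem we quote is the usual stable central limit theorem for martingale arrays, which the earlier proofs also use. It is due to Jacod [5, Theorem 3.2]; see also [7, Theorem 2.2.15].

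**Theorem A.** *Let $\chi^n_k$ be square-integrable and $\mathcal F_{k/n}$-measurable, with $\mathbb E[\chi_k^n\mid\mathcal F_{(k-1)/n}]=0$. Let $A$ be a continuous, adapted, nondecreasing process. Suppose that for each $t$, in probability,*

- (a) $\sum_{k\le nt}\mathbb E[(\chi_k^n)^2\mid\mathcal F_{(k-1)/n}]\to A_t$;
- (b) $\sum_{k\le nt}\mathbb E[(\chi_k^n)^4\mid\mathcal F_{(k-1)/n}]\to0$;
- (c) $\sum_{k\le nt}\mathbb E[\chi_k^n(W_{k/n}-W_{(k-1)/n})\mid\mathcal F_{(k-1)/n}]\to0$.

*Then $(\sum_{k\le nt}\chi_k^n)_{t\ge0}$ converges stably in $D[0,\infty)$ to $(B_{A_t})_{t\ge0}$, where $B$ is a Brownian motion independent of $\mathcal F$.*

The general theorem has a further condition on bounded martingales orthogonal to $W$. It is void here, since in the Brownian filtration such martingales are constant. Stability extends from $\mathcal F_\infty$ to $\mathcal F$ by conditioning the test variable on $\mathcal F_\infty$.

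## 3. The limit theorem

Let $\mathcal B$ be the space of bounded Borel functions $g$ with $\int|xg(x)|\,dx<\infty$. Such functions are integrable.

A *functional* is a Borel function $F$ of the path $(X_s,L_s)_{0\le s\le1}$. Call $F$ *admissible* if $x\mapsto\mathbb E_x|F|^p$ belongs to $\mathcal B$ for every integer $p\ge1$, and *centred* if $\mathbb E_\mu F=0$.

Admissible functionals form a vector space, closed under squaring and under multiplication by bounded functionals. By (S3), $\Lambda:=L_1$ is admissible. So is $f(X_0,X_1)$ for $f\in\mathcal I_1$, because (S2) gives
$$\mathbb E_x|f(X_0,X_1)|^p\le2\bar f(x)^p\,\mathbb Ee^{ap|Z|}.$$

We suppress $n$ from the notation. Put $\mathcal G_k=\mathcal F_{k/n}$ and $Y_k=\sqrt nX_{k/n}$. For $k\ge1$, let $F_k$ be the value of $F$ on the rescaled path
$$s\mapsto\sqrt n\,\big(X_{(k-1+s)/n},\ L_{(k-1+s)/n}-L_{(k-1)/n}\big),\qquad0\le s\le1 .$$
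For example, $\sum_{k\le N}\Lambda_k=\sqrt nL_{N/n}$. By (S1), the conditional law of $F_k$ given $\mathcal G_{k-1}$ is the law of $F$ started from $Y_{k-1}$.

Constants $C$ may depend on the functional, but not on $n$, $N$ or $X_0$. Let $F$ be admissible and $g(x)=\mathbb E_x|F|$. Since $Y_k$ has density at most $k^{-1/2}$ for $k\ge1$,
$$\sum_{k=1}^N\mathbb E|F_k|=\sum_{k=0}^{N-1}\mathbb Eg(Y_k)\le\sup g+2\sqrt N\int g(x)\,dx\le C\sqrt N.\tag{5}$$

**Theorem 2.** *Let $F$ be admissible and centred. Put*
$$G(x)=\mathbb E_xF,\qquad u=\sum_{j\ge0}P_jG,\qquad H=F^2+2F\,u(X_1),\qquad K=\mathbb E_\mu H.$$
*Then $0\le K<\infty$, and $(n^{-1/4}\sum_{k\le nt}F_k)_{t\ge0}$ converges stably in $D[0,\infty)$ to $(\sqrt KB_{L_t})_{t\ge0}$.*

### A bounded solution of the Poisson equation

**Lemma 3.** *If $G\in\mathcal B$ and $\int G\,d\mu=0$, then*
$$\sup_x\sum_{j\ge1}|P_jG(x)|\le4\int|yG(y)|\,dy.$$
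*Hence $u=\sum_{j\ge0}P_jG$ is bounded and $u-P_1u=G$.*

*Proof.* Put $h_t(z)=|\varphi_t'(z)|=|z|(2\pi t^3)^{-1/2}e^{-z^2/(2t)}$. For $z\ne0$, the function $t\mapsto h_t(z)$ is the Brownian first-passage density. It has integral $1$, is unimodal, and is at most $1/t$. Therefore
$$\sum_{j\ge1}h_j(z)\le\int_1^\infty h_t(z)\,dt+\sup_{t\ge1}h_t(z)\le2 .$$
Integrating in $z$ gives
$$\sum_{j\ge1}|\varphi_j(z)-\varphi_j(z')|\le2|z-z'|.\tag{6}$$
Now subtract $\varphi_j(x)\int G\,d\mu=0$ from $P_jG(x)$. By (S2),
$$P_jG(x)=\int\Big[\varphi_j(x-y)-\varphi_j(x)+\beta\operatorname{sgn}(y)\big(\varphi_j(|x|+|y|)-\varphi_j(|x|)\big)\Big]G(y)\,dy .$$
The bound follows from (6). Dominated convergence then gives $P_1u=u-G$. ∎

### The martingale and the identity

Let $F,G,u,H$ be as in Theorem 2. By Lemma 3, $u$ is bounded, so $H$ is admissible and $K$ is finite. Put
$$u_k=u(Y_k),\qquad\xi_k=F_k+u_k-u_{k-1}.$$
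The $\xi_k$ have moments of all orders. They are martingale differences, because
$$\mathbb E[\xi_k\mid\mathcal G_{k-1}]=(G+P_1u-u)(Y_{k-1})=0.$$
By telescoping,
$$\Big|\sum_{k\le N}F_k-\sum_{k\le N}\xi_k\Big|\le d:=2\sup|u|.\tag{7}$$
Squaring the equality $\xi_k+u_{k-1}=F_k+u_k$ and summing gives
$$\sum_{k\le N}\xi_k^2=\sum_{k\le N}H_k+u_N^2-u_0^2-2\sum_{k\le N}u_{k-1}\xi_k.\tag{8}$$

**Lemma 4.** *For every centred admissible $F$ and all $N\ge1$,*
$$\sum_{k\le N}\mathbb E[\xi_k^2+\xi_k^4]\le C\sqrt N,\qquad\Big\|\sum_{k\le N}F_k\Big\|_{L^2}\le CN^{1/4}.$$

*Proof.* Take expectations in (8). The last sum has mean zero and $u$ is bounded, so (5) applied to $H$ gives $\sum_{k\le N}\mathbb E\xi_k^2\le C\sqrt N$. Orthogonality of the $\xi_k$ and (7) then give the $L^2$ bound.

Since $|\xi_k-F_k|\le d$, either $|\xi_k|\le2d$ or $|\xi_k|\le2|F_k|$. Thus $\xi_k^4\le4d^2\xi_k^2+16F_k^4$, and (5) applied to $F^4$ finishes the proof. ∎

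### Proof of Theorem 2

By (7), it suffices to apply Theorem A to $\chi_k^n=n^{-1/4}\xi_k$ with $A=KL$. Fix $t>0$ and put
$$N=\lfloor nt\rfloor,\qquad v_k=\mathbb E[\xi_k^2\mid\mathcal G_{k-1}],\qquad V_t^n=n^{-1/2}\sum_{k\le N}v_k.$$

*Condition (a).* By (8),
$$\sqrt n\,(V_t^n-KL_{N/n})=\sum_{k\le N}(H-K\Lambda)_k+(u_N^2-u_0^2)-2\sum_{k\le N}u_{k-1}\xi_k-\sum_{k\le N}(\xi_k^2-v_k).$$
Each of the four terms is $O(N^{1/4})$ in $L^2$:

- The functional $H-K\Lambda$ is admissible, and it is centred by (4). So Lemma 4 applies to it.
- The second term is bounded.
- The last two terms are martingales. Their second moments are at most $d^2\sum_{k\le N}\mathbb E\xi_k^2$ and $\sum_{k\le N}\mathbb E\xi_k^4$, and both are $O(\sqrt N)$ by Lemma 4.

Since $L$ is continuous, $V_t^n\to KL_t$ in probability. Since $V_t^n\ge0$ and $\mathbb P(L_t>0)>0$, this also proves $K\ge0$.

*Condition (b).* The sum has expectation $n^{-1}\sum_{k\le N}\mathbb E\xi_k^4=O(n^{-1/2})$.

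*Condition (c).* Fix an integer $m\ge1$ and put $t_i=it/m$. The $k$th summand in (c) has absolute value at most $(n^{-1/2}v_k)^{1/2}n^{-1/2}$. By Cauchy–Schwarz on each block $nt_{i-1}<k\le nt_i$, the absolute value of the sum is at most
$$\sum_{i=1}^m\big(V^n_{t_i}-V^n_{t_{i-1}}\big)^{1/2}\Big(\frac tm+\frac1n\Big)^{1/2}.$$
By (a), as $n\to\infty$ this converges in probability to
$$\sum_{i=1}^m\Big(K(L_{t_i}-L_{t_{i-1}})\frac tm\Big)^{1/2}\le(KL_t\,\delta_m)^{1/2}.$$
Here $\delta_m$ is the total length of the intervals $[t_{i-1},t_i]$ that contain a zero of $X$. The inequality is Cauchy–Schwarz again, since $L$ is constant on the other intervals. The zero set of $X$ is closed, and by (S2) it is almost surely Lebesgue-null. Hence $\delta_m\to0$ almost surely as $m\to\infty$, which proves (c). ∎

## 4. Proof of Theorem 1

Take $F=f(X_0,X_1)-cL_1$. It is admissible, and it is centred by (4). Lemma 3 gives the assertions about $u$.

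**Convergence.** The left side of (1) equals
$$n^{-1/4}\sum_{k\le nt}F_k-c\,n^{1/4}(L_t-L_{\lfloor nt\rfloor/n}).$$
The second term is negligible uniformly on each interval $[0,T]$, because (5) gives
$$\mathbb E\sup_{t\le T}\big[n^{1/4}(L_t-L_{\lfloor nt\rfloor/n})\big]^4\le\frac1n\sum_{k\le nT+1}\mathbb E\Lambda_k^4=O(n^{-1/2}).$$
So Theorem 2 gives (1) with $K=\mathbb E_\mu[F^2+2Fu(X_1)]$. Writing $f$ for $f(X_0,X_1)$ and expanding,
$$K=\mathbb E_\mu[f^2+2fu(X_1)]+c^2\,\mathbb E_\mu L_1^2-2c\,\mathbb E_\mu[L_1u(X_1)]-2c\,\mathbb E_\mu[L_1f].\tag{9}$$

**Evaluation of $K$.** For $z\neq0$ and $\theta>0$, the Laplace transforms in $t$, at $\theta^2/2$, of
$$\varphi_t(z),\qquad h_t(z),\qquad\Phi(-|z|/\sqrt t)$$
are $\theta^{-1}e^{-\theta|z|}$, $e^{-\theta|z|}$ and $\theta^{-2}e^{-\theta|z|}$ respectively. The convolution theorem therefore gives, for $x,y\ne0$,
$$\int_0^1\varphi_t(x)\varphi_{1-t}(y)\,dt=\Phi(-|x|-|y|)=\int_0^1h_t(x)\,\Phi\Big(\frac{-|y|}{\sqrt{1-t}}\Big)dt.\tag{10}$$

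By (S3), $\frac d{dt}\mathbb E_xL_t=\varphi_t(x)$. By (S2), $p_t(0,y)\,dy=\varphi_t(y)\,\mu(dy)$. Also, $dL$ is carried by $\{X=0\}$. So for Borel $g\ge0$ and $x\ne0$, the Markov property and (10) give
$$\begin{aligned}\mathbb E_x[L_1g(X_1)]&=\mathbb E_x\int_0^1P_{1-t}g(X_t)\,dL_t=\int_0^1\varphi_t(x)P_{1-t}g(0)\,dt\\&=\int\Phi(-|x|-|y|)\,g(y)\,\mu(dy).\end{aligned}$$
Apply this to the positive and negative parts of $u$ and of $f(x,\cdot)$, and integrate in $x$. Since $\int\Phi(-|x|-|y|)\,\mu(dx)=\ell(y)$, the last two terms of (9) are the last two terms of (2). The second term is given by (4). ∎

## 5. Comparison with the original statement

We return to general $\sigma_\pm$. The constant in [10, Theorem 1] differs in appearance from (2) in two places.

**The last integral.** In [10], the double integral in (2) is written as
$$\int\!\!\int_0^1\!\!\int|\hat x|\varphi_1(\hat x)\,\Phi(-|\hat y|)\sqrt{\tfrac1t-1}\;f\big(x\sqrt t,y\sqrt{1-t}\big)\,\mu(dy)\,dt\,\mu(dx).$$
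Replace $x$ by $x/\sqrt t$ and $y$ by $y/\sqrt{1-t}$. The kernel multiplying $f(x,y)$ becomes $\int_0^1h_t(\hat x)\Phi(-|\hat y|/\sqrt{1-t})\,dt$. By (10), this equals $\Phi(-|\hat x|-|\hat y|)$.

**The series.** The function $\mathcal P_f^X$ of [10] is defined like $u$, but with $\mathbb E_xg_\beta(X_0,X_1)$ in place of $\mathbb E_xL_1$, where
$$g_\beta(x,y)=\psi(y)-\psi(x),\qquad\psi(x)=\frac{|x|}{1+\beta\operatorname{sgn}x}.$$
For $|\beta|<1$, formula (3) shows that these two expectations are equal. Hence $\mathcal P_f^X=u$.

For $|\beta|=1$, the formula for $g_\beta$ has a zero denominator on one half-line. The expectation must then be read as its limit as $|\beta|\uparrow1$, which is again $\mathbb E_xL_1=\kappa\ell(\hat x)$. Simply discarding that half-line would give $\frac12\mathbb E_xL_1$, and the series would diverge whenever $c\ne0$.

Since $\mathcal I_\gamma\subset\mathcal I_1$ for $\gamma>3$, Theorem 1 contains [10, Theorem 1].
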